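\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\CA{\mathcal{A}}
\def\CB{\mathcal{B}}
\def\CM{\mathcal{M}}
\def\CN{\mathcal{N}}
\def\CO{\mathcal{O}}
\def\CT{\mathcal{T}}
\def\CU{\mathcal{U}}
\def\SH{\mathscr{H}}
\def\eps{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}

\title{A direct proof of resonance instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bony, Fujii\'e, Ramond and Zerzeri showed that a real potential of size $o(h)$ can change the width of the leading resonances of a semiclassical Schr\"odinger operator by an amount of order $h$. We give a short proof of their theorem, in which Mehler's formula and one scalar equation replace the theory of homoclinic trapped sets.
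\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note is about the resonances of operators of the form
\begin{equation*}
P=-h^2\Delta+V,\qquad V\in C_0^\infty(\R^2;\R),
\end{equation*}
in the limit $h\to0$. They are the poles of $(P-z)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$, continued from $\im z>0$ across the positive real axis. The book of Dyatlov and Zworski \cite{DZ} contains the necessary background.

For fixed $h$, resonances obey a perturbation theory similar to that of eigenvalues (see Agmon \cite{Ag}). But no self-adjointness bounds their displacement by the norm of the perturbation. Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ23} discovered that it can be much larger, even when the perturbation is a real potential. We prove their theorem in the following form.

\begin{theorem}[Instability of resonances]\sl\label{main}
There exist $V,W\in C_0^\infty(\R^2;\R)$, an energy $E_0>0$ and a set $\SH\subset\,]0,1]$ accumulating at $0$ such that the following holds with $D_0=3/2$. Fix $\alpha,\delta\in\,]0,1/2[$, $C>0$ and $-C\leq A<B\leq C$, and let $h\in\SH$ be sufficiently small.

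$i)$ Every resonance $z$ of $P$ with $\re z\in E_0+[-Ch,Ch]$ satisfies $\im z<-D_0h-\alpha h$.

$ii)$ The operator $P+h^{1+\delta}W$ has resonances with $\re z\in E_0+[Ah,Bh]$, and those nearest to the real axis satisfy
\begin{equation}\label{asy}
\im z=-D_0h-\delta h+\CO\big(h\vert\ln h\vert^{-1}\big).
\end{equation}
At least a constant times $\vert\ln h\vert$ resonances in this window satisfy \eqref{asy}.
\end{theorem}

This contains Theorem 1.1 of \cite{BFRZ23}. The ranges of $\alpha$ and $\delta$ are explicit, none of $\SH,D_0,E_0,\alpha$ depends on $\delta$, and no obstacle is used. We do not treat the variants which \cite{BFRZ23} mentions after its theorem, such as higher dimensions or $\SH=\,]0,1]$.

The mechanism is that of Case (I) in \cite{BFRZ23}, which goes back to Examples 4.23 and 4.24 of the memoir \cite{BFRZ18}. A wave leaves an anisotropic barrier top and comes back to it along three homoclinic trajectories. The three contributions cancel for $h\in\SH$, and the perturbation spoils the cancellation by changing the phase of one of them.

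The only earlier proof known to us is the one in \cite{BFRZ23}. It takes $i)$ from Lemma 12.1 of \cite{BFRZ18} and obtains $ii)$ by adapting Chapters 8, 11 and 12 of that memoir, which rely on the microlocal Cauchy problem at a hyperbolic fixed point solved in \cite{BFRZ07}. One shows that quasimodes are Lagrangian distributions, inverts a perturbed $3\times3$ quantization matrix, and runs a bootstrap on the order of the symbols.

Two choices allow us to do without these results. First, we prescribe the phase of the outgoing wave and define $V$ by the eikonal equation, so that the trapped set can be found by hand. Second, we take $V$ exactly quadratic near the barrier top, with Lyapunov exponents $1$ and $3$. Mehler's formula then shows that the passage by the top is an operator of rank one, up to a relative error $\CO(h^2)$. This error is so small that a crude $L^2$ bound disposes of it. What remains is a scalar equation, Lemma \ref{key}, which gives both the absence and the existence of resonances. The only external tools are textbook facts, stated where they are needed.

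Several ideas in the analysis are also borrowed. The contradiction argument which reduces the problem to the trapped set, and the use of a test function to detect resonances, follow \cite{BFRZ18} (see also \cite{BFRZ17}). Formula \eqref{rank} is a quadratic version of the transition formula of \cite{BFRZ07}, computed to second order. The functionals \eqref{flux} are quantum fluxes in the sense of Helffer and Sj\"ostrand \cite{HS}.

Section \ref{s2} defines $V$, $W$ and $\SH$ and determines the trapped set. Section \ref{s3} contains the proof of Theorem \ref{main}.

\section{Construction of the potentials}\label{s2}

We write $X=(x,y)$, $\Xi=(\xi,\eta)$ and $p=\vert\Xi\vert^2+V(X)$, so that the trajectories solve $\dot X=2\Xi$, $\dot\Xi=-\nabla V$. Along the $x$-axis we place a barrier top at $x=0$, a lens of small width $\eps$ in $1\leq x\leq2$, and a flat wall at $x=4$.

For the wall, fix $U\in C^\infty(\R;\R)$ equal to $-x^2/4$ outside $]3,6[$. In $]3,6[$ we require that $U\geq-9$ and that $U$ vanishes only at $4$ and $5$, both zeros being simple. Set
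\begin{equation*}
T=\int_2^4\frac{dx}{\sqrt{-U(x)}},\qquad \CA=2\int_0^4\sqrt{-U(x)}\,dx .
\end{equation*}

For the lens, fix an even double well $f(Y)=\frac34Y^2+b(Y)$, with $b\in C_0^\infty(]-1,1[;\R)$, whose only critical points are $k/2$, $k\in\{-1,0,1\}$. We require that $f''_k=f''(k/2)$ satisfies $f''_0=-1$ and $f''_{\pm1}=1$. Let $\theta$ be smooth and non-decreasing, with $\theta(x)=0$ for $x\leq1$ and $\theta(x)=1$ for $x\geq2$. The phase of the outgoing wave is
\begin{equation*}
\varphi(x,y)=\frac{x^2}4+\eps^2\psi\Big(x,\frac y\eps\Big),\qquad
\psi(x,Y)=\frac34Y^2+\theta(x)b(Y)+\theta'(x)(\mu+\nu Y^2)\sigma(Y).
\end{equation*}
The cut-off $\sigma$ and the real numbers $\mu,\nu$ are chosen below, with $\mu,\nu$ bounded as $\eps\to0$. Observe that $\varphi=(x^2+3y^2)/4$ if $x\leq1$ or $\vert y\vert\geq\eps$, and that $\varphi=x^2/4+\eps^2f(y/\eps)$ if $x\geq2$.

With $Y=y/\eps$, the gradient flow $\dot X=2\nabla\varphi$ reads
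\begin{equation}\label{grad}
\dot x=x+2\eps^2\partial_x\psi,\qquad\dot Y=2\partial_Y\psi .
\end{equation}
For small $\eps$, we have $1/2\leq\dot x\leq3$ in the lens $1\leq x\leq2$. Put $y_k=k\eps/2$, and let $X_k(t)$ be the gradient line which crosses $x=1$ at time $0$ and later passes through $(2,y_k)$. Denote by $t_k$ the time of this passage, and set
\begin{equation*}
I_k=\int_0^{t_k}\Delta\varphi(X_k(t))\,dt .
\end{equation*}
When $\mu=\nu=0$, we have $\vert\dot Y\vert\leq C_0\vert Y\vert$ with $C_0$ independent of $\eps$. Hence $X_{\pm1}$ stay in $\vert Y\vert\geq e^{-2C_0}/2$ while they cross the lens. We take $\sigma$ smooth, even, equal to $1$ near $0$ and supported in $\vert Y\vert<e^{-2C_0}/2$. Then $t_1=t_{-1}$ and $I_1=I_{-1}$ do not depend on $\mu,\nu$.

\begin{lemma}\sl\label{tune}
For small $\eps$, one can choose $\mu,\nu=\CO(1)$ such that
\begin{equation}\label{bal}
t_0=t_1\qquad\text{and}\qquad e^{T-2I_0}=2e^{-T-2I_1}.
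\end{equation}
\end{lemma}

\begin{proof}
By \eqref{grad}, $t_1=\ln2+\CO(\eps^2)$, and $I_1=\CO(1)$. The line $X_0$ lies on the $x$-axis. Thus $t_0$ does not depend on $\nu$ and, for $\mu$ in a bounded set,
\begin{equation*}
t_0=\int_1^2\frac{dx}{x+2\eps^2(b(0)\theta'+\mu\theta'')}
=\ln2-2\eps^2\int_1^2\frac{b(0)\theta'+\mu\theta''}{x^2}\,dx+\CO(\eps^4).
\end{equation*}
Since $\int\theta''x^{-2}dx=2\int\theta'x^{-3}dx>0$, the difference $t_0-t_1$ changes sign when $\mu$ runs over a large fixed interval and $\eps$ is small. We take for $\mu$ one of its zeros. Now $I_0$ is an affine function of $\nu$, with bounded constant term and with slope $2\int_1^2\theta'\dot x^{-1}dx\geq2/3$. So the second equation has a bounded solution $\nu$.
\end{proof}

Let $E_0=20$, and let $G$ be smooth and non-decreasing, with $G(t)=0$ for $t\leq0$ and $G(t)=t$ for $t\geq1$. We define
\begin{equation*}
V=G\big(E_0+U(x)+x^2/4-\vert\nabla\varphi\vert^2\big)\in C_0^\infty(\R^2;\R).
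\end{equation*}
In $[-6,6]\times[-1,1]$ the argument of $G$ exceeds $1$. In this rectangle we therefore have
\begin{align}
V&=E_0-(x^2+9y^2)/4&&\text{for }x\leq1,\label{V1}\\
V&=E_0-\vert\nabla\varphi\vert^2&&\text{for }x\leq3,\label{V2}\\
V&=E_0+U(x)-\eps^2f'(y/\eps)^2&&\text{for }x\geq2.\label{V3}
\end{align}
By \eqref{V2}, the Hamiltonian flow is tangent to
\begin{equation*}
\Lambda_\pm=\big\{(X,\pm\nabla\varphi(X));\ \vert x\vert\leq3,\ \vert y\vert\leq1\big\}\subset p^{-1}(E_0),
\end{equation*}
where it reduces to $\dot X=\pm2\nabla\varphi$. A trajectory issued from $\Lambda_\pm$ stays in $\Lambda_\pm$ for $\mp t\geq0$ and tends to the fixed point $0\in T^*\R^2$ as $t\to\mp\infty$.

Let $\gamma_k$ be the trajectory which starts as the lift of $X_k$ to $\Lambda_+$. By \eqref{V3}, it follows the line $y=y_k$ in $x\geq2$, comes to rest at $(4,y_k)$, and then retraces its path. It is thus homoclinic, and it spends the time $T$ in $x\geq2$. Let $K$ be the trapped set, that is, the union of the bounded trajectories of energy $E_0$.

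\begin{lemma}\sl\label{trap}
For small $\eps$, we have $K=\{0\}\cup\gamma_{-1}\cup\gamma_0\cup\gamma_1$.
\end{lemma}

\begin{proof}
Consider a bounded trajectory of energy $E_0$. Where $\vert y\vert>\eps$, we have $\ddot y=9G'y$ and $\vert y\vert$ is convex. If this region is visited, boundedness forces $y$ to be constant. Then $G'=0$ along the trajectory, so $\nabla V=0$ and $V\leq1$. This is a uniform motion with non-zero speed, which is impossible. Hence $\vert y\vert\leq\eps$ at all times. In this strip $\ddot y=-2\partial_yV=\CO(\eps)$, and Taylor's formula on time intervals of length $1$ gives $\dot y=\CO(\eps)$. Consequently
\begin{equation*}
\xi^2=E_0-G(E_0+U(x))+\CO(\eps^2).
\end{equation*}
The main term equals $-U(x)$ on $[-6,6]$ and is at least $9$ elsewhere. So $x$ never equals $9/2$, and $\vert\xi\vert$ is bounded from below outside small neighborhoods of $x=0,4,5$. Near $4$ and $5$, the force $\dot\xi=-U'(x)$ does not vanish and points away from $[4,5]$. A trajectory visiting $x\leq-1$ or $x>9/2$ would therefore be unbounded. We conclude that $-1<x<9/2$, and that each visit to $x\geq1$ is a single round trip to the wall, of finite duration.

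On a maximal time interval where $x<1$, \eqref{V1} and $p=E_0$ give
\begin{equation*}
x=x_+e^t+x_-e^{-t},\qquad y=y_+e^{3t}+y_-e^{-3t},\qquad x_+x_-+9y_+y_-=0 .
\end{equation*}
Here $x_\pm\geq0$, since $x$ does not reach $-1$. Suppose that both are positive. After a time shift, $x_+=x_-$ and the interval is $]-t_*,t_*[$. At its endpoints $x=1$ and $y,\dot y=\CO(\eps)$, so that $x_\pm e^{t_*}\geq1/2$ and $y_\pm e^{3t_*}=\CO(\eps)$. This leads to the contradiction
\begin{equation*}
1/4\leq x_+x_-e^{2t_*}\leq9\vert y_+y_-\vert e^{6t_*}=\CO(\eps^2).
\end{equation*}
If $x_-=0$, the interval is unbounded to the left, so $y_-=0$ and the trajectory is on $\Lambda_+$. Likewise it is on $\Lambda_-$ if $x_+=0$.

A bounded trajectory other than $0$ thus reaches $x=2$ on $\Lambda_+$, is reflected once, and returns to $x=2$ on $\Lambda_-$. In between, the relation $\eta=\eps f'(y/\eps)$ is preserved, by \eqref{V3}. On $\Lambda_-$ we have $\eta=-\eps f'(y/\eps)$ at $x=2$. Hence $f'(y/\eps)=0$ there, and the trajectory is one of the $\gamma_k$.
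\end{proof}

From now on $\eps<1/2$ is fixed so that both lemmas hold. We choose a real function $W\in C_0^\infty(]3,4[\times]y_{-1},y_1[)$ such that $\int_{\gamma_0}W\,dt=1$. It vanishes along $\gamma_{\pm1}$. Finally, as $f(0)>f(1/2)$, the set
\begin{equation}\label{H}
\SH=\Big\{h\in\,]0,1];\ \frac{2\eps^2(f(0)-f(1/2))}h\in\frac{3\pi}2+2\pi\N\Big\}
\end{equation}
accumulates at $0$.

\section{Proof of the resonance instability}\label{s3}

We treat together the operators $P_\kappa=P+\kappa hW$, $\kappa\in[0,1]$, and use the spectral parameter
\begin{equation*}
S=2-i\frac{z-E_0}h .
\end{equation*}
It will stay in a compact subset of $\{\re S>0\}$. Note that $\im z=-D_0h-\delta h$ means $\re S=1/2-\delta$.

Let $R_{\rm free}(z)$ and $R_\kappa(z)$ be the continued resolvents of $-h^2\Delta$ and $P_\kappa$ (see \cite[Section 4.2]{DZ}). For $v\in L^2_{\rm comp}$, we call $u\in L^2_{\rm loc}$ an outgoing solution of $(P_\kappa-z)u=v$ if
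\begin{equation}\label{out}
u=R_{\rm free}(z)\big(v-(V+\kappa hW)u\big).
\end{equation}
By the resolvent identity, $R_\kappa(z)v$ is such a solution when $z$ is not a resonance. At a resonance, the leading Laurent coefficient of $R_\kappa$ provides a non-zero outgoing solution with $v=0$.

We compare outgoing solutions with a single WKB state $w=e^{i\varphi/h}a$, defined for $0<x<3$ and $\vert y\vert\leq1$. Its amplitude $a\sim\sum_{j\geq0}h^ja_j$ is given by the transport equations
\begin{equation*}
(2\nabla\varphi\cdot\nabla+\Delta\varphi+S-2)a_j=i\Delta a_{j-1},\qquad a_{-1}=0.
\end{equation*}
For $x\leq1$ the operator on the left is $x\partial_x+3y\partial_y+S$. There we take $a_0=x^{-S}$, and for $a_j$ the appropriate multiple of $x^{-S-2j}$. We then extend the $a_j$ along the flow \eqref{grad}. In particular,
\begin{gather}
a=x^{-S}\Big(1-\frac{ih}2S(S+1)x^{-2}\Big)+\CO(h^2)\qquad\text{for }x\leq1,\label{amp}\\
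a_0(2,y_k)=e^{-I_k-(S-2)t_k}.\label{amp2}
\end{gather}
We truncate the series at an index which tends slowly to infinity as $h\to0$. Then $w$ is holomorphic in $S$, and $(P-z)w=\CO(h^\infty)$ locally uniformly, with all derivatives.

Take $\beta\in C_0^\infty(]-1,1[)$ equal to $1$ on $[-1/2,1/2]$. Let $\zeta_0(x)=1$ for $x\leq0$ and $\zeta_0(x)=\beta(2x)$ for $x\geq0$, and put $\zeta_j(x)=\zeta_0(x-j)$. So $\zeta_j$ passes from $1$ to $0$ in $[j+1/4,j+1/2]$. We define two fluxes and a test function by
\begin{equation}\label{flux}
\ell_j(u)=\frac ih\int\beta(y)\,w\,[P,\zeta_j]u\,dX\quad(j=0,2),\qquad v=-\beta(y)[P,\zeta_1]w .
\end{equation}
Note that $\Vert v\Vert=\CO(h)$. One turn around the trapped set will multiply $w$ by
\begin{equation}\label{F}
F(S)=h^{S-1/2}\,(e^{-i\kappa}-1)\,e^{i\CA_0/h}\,\CM(S)\,\CN(S),
\end{equation}
where $\CA_0=\CA+2\eps^2f(0)$ and
\begin{equation*}
\CM(S)=2\sqrt\pi\,e^{-3i\pi/4}e^{T-2I_0-(S-2)(T+2t_0)},\qquad
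\CN(S)=\frac{\sqrt3}{2\pi i}\,\Gamma(S)e^{-i\pi S/2}.
\end{equation*}
These two functions are independent of $h$, holomorphic and without zeros in $\re S>0$.

\begin{lemma}\sl\label{key}
Let $\Omega\subset\{\re S>0\}$ be compact. For $S\in\Omega$, $\kappa\in[0,1]$ and $s\in\C$, let $u$ be an outgoing solution of $(P_\kappa-z)u=sv$, and set
\begin{equation*}
d=s+\CN(S)h^{S-1}\ell_0(u).
\end{equation*}
Then, uniformly in $S,\kappa,s,u$ as $h\to0$ in $\SH$,
\begin{equation}\label{scalar}
(1-F(S))\,d=s+o(1)\big(\vert d\vert+\vert s\vert\big).
\end{equation}
Moreover, for small $h\in\SH$, $d=s=0$ implies $u=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
There is no resonance with $\re S>2$, since $P_\kappa$ is self-adjoint. At a resonance with $S\in\Omega$, Lemma \ref{key} applies with $s=0$ and $d\neq0$, and gives $F(S)=1+o(1)$. For $\kappa=0$ we have $F=0$, which proves $i)$.

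Now let $\kappa=h^\delta$ and $L=\vert\ln h\vert$. Then $F(S)=C_hh^{S-1/2+\delta}\CM(S)\CN(S)$, where $C_h$ is independent of $S$ and $\vert C_h\vert\to1$. Thus $F(S)=1+o(1)$ forces $\re S=1/2-\delta+\CO(1/L)$. In other words, all the resonances with $S\in\Omega$ satisfy \eqref{asy}.

It remains to produce resonances. For $\tau\in[A,B]$, let $S_0=1/2-\delta-i\tau$. Since $\vert F(S_0)\vert$ is bounded from above and below, we can choose a bounded logarithm of $F(S_0)$. With $S(Z)=S_0+(\log F(S_0)+Z)/L$, we get
\begin{equation*}
F(S(Z))=e^{-Z}+\CO(1/L)\qquad\text{for }\vert Z\vert\leq1 .
\end{equation*}
Suppose that this closed disc contains no resonance, and take $s=1$, $u=R_\kappa(z)v$. Then $d$ is holomorphic in $Z$, and \eqref{scalar} becomes
\begin{equation*}
(1-e^{-Z})\,d(Z)=1+o(1)\big(\vert d(Z)\vert+1\big).
\end{equation*}
So $d=\CO(1)$ on $\vert Z\vert=1$, and then $d(0)=\CO(1)$ by the maximum principle. At $Z=0$ the relation reads $0=1+o(1)$, which is absurd. Hence, uniformly in $\tau\in[A,B]$, there is a resonance within $\CO(h/L)$ of $E_0+\tau h-i(D_0+\delta)h$. Letting $\tau$ run over the middle third of $[A,B]$, we obtain $ii)$.
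\end{proof}

The rest of the section proves Lemma \ref{key}. To obtain uniformity, it is enough to argue along an arbitrary sequence $(h,S,\kappa,s,u)$ with $h\to0$ in $\SH$ and $(u,s)\neq0$. Let $\CB$ be a closed disc centered at $0$ which contains the supports of $V$, $W$ and $v$. In view of \eqref{out}, we may normalize
\begin{equation}\label{norm}
\Vert u\Vert_{L^2(\CB)}+\vert s\vert=1 .
\end{equation}

Let $g$ be a sequence of functions, locally bounded in $L^2$ by a power of $h$, and let $m=m(h)\geq0$. We say that $g=\CO(m)$ at $\rho\in T^*\R^2$ if $\Vert\Op(q)g\Vert=\CO(m)+\CO(h^\infty)$ for some $q\in C_0^\infty(T^*\R^2)$ with $q(\rho)\neq0$. Here $\Op(q)$ is a semiclassical quantization with compactly supported kernel. If this holds with $m=0$, we say that $g$ is negligible at $\rho$. The other points form the wave front set $\WF(g)$. We use three standard facts (see \cite[Theorems E.33 and E.47]{DZ} and \cite{Zw}).

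\smallskip
\noindent(E) {\sl Ellipticity.} Outside $p^{-1}(E_0)$, including at infinite frequencies, $g$ is negligible wherever $(P_\kappa-z)g$ is.

\smallskip
\noindent(P) {\sl Propagation.} If $(P_\kappa-z)g=\CO(hm)$ along a compact piece of trajectory, and $g=\CO(m)$ at one of its points, then $g=\CO(m)$ at all of them. The term $\kappa hW-(z-E_0)=\CO(h)$ only affects the constants.

\smallskip
\noindent(N) {\sl Non-stationary phase.} Let $\phi$ be smooth and real. Let $e$ be bounded with all its derivatives and supported in a fixed compact set. If $g=\CO(m)$ at $(X,-\nabla\phi(X))$ for all $X$ in this set, then $\int e^{i\phi/h}e(X)g(X)\,dX=\CO(m)+\CO(h^\infty)$. This is uniform for compact families of phases.

\begin{lemma}\sl\label{wf}
The sequence $u$ is locally bounded by a power of $h$. Each point of $\WF(u)$ has energy $E_0$ and a bounded past trajectory. In particular, $\WF(u)\cap\Lambda_-\subset K$.
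\end{lemma}

\begin{proof}
The kernel of $R_{\rm free}(z)$ is $\frac i{4h^2}H_0^{(1)}(\sqrt z\,\vert X-X'\vert/h)$, and $\sqrt z/h=\sqrt{E_0}/h+\CO(1)$. With \eqref{out} and \eqref{norm}, this gives the polynomial bound. Since $\WF(v)\subset\Lambda_+$, (E) gives $\WF(u)\subset p^{-1}(E_0)$.

Off the diagonal, the asymptotics of the Hankel function show that this kernel is $h^{-3/2}e^{i\sqrt{E_0}\vert X-X'\vert/h}$ times a function locally bounded with all its derivatives. So, at a point of $\WF(u)$ with $X\notin\CB$, the vector $\Xi$ is a positive multiple of $X-X'$ for some $X'\in\CB$. Hence $X\cdot\Xi>0$. An unbounded past trajectory contains a point with $X\notin\CB$ and $X\cdot\Xi<0$, and it does not meet $\Lambda_+$. By (P), $u$ is negligible along it. The last assertion holds because the points of $\Lambda_-$ have a bounded future.
\end{proof}

The next lemma describes the passage by the barrier top. Let $\rho_k$ be the point of $\gamma_k\cap\Lambda_+$ with $x=1/8$, and put
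\begin{equation*}
c=d-s=\CN(S)h^{S-1}\ell_0(u),\qquad m=\vert c\vert+\vert s\vert .
\end{equation*}

\begin{lemma}\sl\label{top}
We have $u-cw=\CO(h^{\re S+1}m)$ at each $\rho_k$. Moreover, $m\geq h^N$ for some $N$ and all small $h$ in the sequence.
\end{lemma}

\begin{proof}
Let $Q=-h^2\Delta+E_0-(x^2+9y^2)/4$ and $\CU(t)=e^{-it(Q-z)/h}$. Mehler's formula (see for instance \cite{Ho}) says that the propagator of $-h^2\partial_x^2-\omega^2x^2/4$ at time $t>0$ has the kernel
\begin{equation*}
\Big(\frac\omega{4\pi ih\sinh\omega t}\Big)^{1/2}\exp\Big(\frac{i\omega}{4h}\,\frac{(x^2+x'^2)\cosh\omega t-2xx'}{\sinh\omega t}\Big).
\end{equation*}
We apply it with $\omega=1$ and $\omega=3$, and put $r=e^{-t}$. For $x,x'\leq1$, the kernel of $\CU(t)$ is
\begin{equation}\label{mehler}
\frac{\sqrt3}{2\pi ih}\,\frac{r^S}{\sqrt{(1-r^2)(1-r^6)}}\,e^{i(\varphi(X)+\varphi(X')-\lambda)/h},
\end{equation}
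where
\begin{equation*}
\lambda=\frac{rxx'-r^2(x^2+x'^2)/2}{1-r^2}+3\,\frac{r^3yy'-r^6(y^2+y'^2)/2}{1-r^6}.
\end{equation*}

Let $\chi=\beta(2x)\beta(y)$ and $g=\frac ih[P,\chi]u$. Near $\supp\chi$ we have $P_\kappa=Q$ and $v=0$, so that $\partial_t\,\CU(t)\chi u=-\CU(t)g$. For fixed $h$, \eqref{mehler} is $\CO(e^{-t\re S})$ as $t\to+\infty$. Near $\supp\chi$, we thus have the exact identity
\begin{equation}\label{duhamel}
\chi u=\int_0^\infty\CU(t)g\,dt=\CT_{\rm short}\,g+\CT_{\rm long}\,g .
\end{equation}
Here $\CT_{\rm long}=\int_0^\infty\beta(e^{-t}/r_0)\,\CU(t)\,dt$, with $r_0>0$ small and independent of $h$, and $\CT_{\rm short}$ is the remaining integral, over a bounded time interval. Write $g=g_0+g_1$ with $g_0=\frac ih\beta(y)[P,\zeta_0]u$. We make three observations.

\smallskip
(a) The past trajectories of $0$ and of the $\rho_k$ avoid the supports of $g_0$ and $g_1$. By Egorov's theorem, $\CU(t)$ moves wave front sets along the flow of $Q$, uniformly for bounded $t$. So $\CT_{\rm short}\,g$ is negligible at these four points, whatever $r_0$.

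\smallskip
(b) The function $g_1$ vanishes in $\{x>-1/4,\ \vert y\vert<1/2\}$, which contains the projection of $K$. By Lemma \ref{wf}, the compact set $\WF(g_1)$ is disjoint from $\Lambda_-$. The $X'$-gradient of the phase in \eqref{mehler} is $\nabla\varphi(X')+\CO(r)$. For $r_0$ small, (N) applies uniformly in $r\in[0,r_0]$. Since $r^{\re S-1}$ is integrable, $\CT_{\rm long}\,g_1=\CO(h^\infty)$ on $\supp\chi$.

\smallskip
(c) For $x,x'\in[1/16,1/2]$, $\vert y\vert,\vert y'\vert\leq1$ and $r_0$ small, the kernel of $\CT_{\rm long}$ is
\begin{equation}\label{rank}
\CN(S)h^{S-1}\Big(w(X)w(X')+h^2e^{i(\varphi(X)+\varphi(X'))/h}e(X,X')\Big),
\end{equation}
with $e$ bounded together with all its derivatives. To see this, use $\lambda$ as the variable of integration. As $y$ and $y'$ enter $\lambda$ only at order $r^3$,
\begin{equation*}
r=\frac\lambda{xx'}\Big(1+\frac\lambda2(x^{-2}+x'^{-2})+\CO(\lambda^2)\Big).
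\end{equation*}
Therefore $\beta(r/r_0)\big((1-r^2)(1-r^6)\big)^{-1/2}r^{S-1}dr=\lambda^{S-1}n(\lambda)\,d\lambda$, where $n$ is smooth in $(\lambda,X,X')$, compactly supported in $\lambda\geq0$, and
\begin{equation*}
n(\lambda)=(xx')^{-S}\Big(1+\frac{S+1}2(x^{-2}+x'^{-2})\lambda+\CO(\lambda^2)\Big).
\end{equation*}
We now use the classical expansion (see \cite{Er})
\begin{equation*}
\int_0^\infty\lambda^{S-1}n(\lambda)e^{-i\lambda/h}d\lambda=\Gamma(S)e^{-i\pi S/2}h^S\big(n(0)-ihSn'(0)+\CO(h^2)\big).
\end{equation*}
It is proved by writing $n$ as $e^{-\lambda}$ times a polynomial, which gives Gamma integrals, plus a function vanishing to high order at $0$, which is integrated by parts. It is thus uniform for $S\in\Omega$ and can be differentiated in $X,X'$. By \eqref{amp}, $n(0)-ihSn'(0)=a(X)a(X')+\CO(h^2)$, and \eqref{rank} follows.

\smallskip
Since $\int wg_0\,dX=\ell_0(u)$, \eqref{duhamel} and these observations show that $u-cw-u_1$ is negligible at the $\rho_k$, where
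\begin{equation*}
u_1(X)=\CN(S)h^{S+1}e^{i\varphi(X)/h}\int e^{i\varphi(X')/h}e(X,X')g_0(X')\,dX' .
\end{equation*}
Choose $q$ non-zero at the three $\rho_k$ and supported so close to them that $\Op(q)(u-cw-u_1)=\CO(h^\infty)$. Put $m'=\Vert\Op(q)u\Vert+\vert s\vert$. As $\Vert sv\Vert=\CO(h\vert s\vert)$, (P) gives $u=\CO(m')$ at every point of the $\gamma_k$. By Lemmas \ref{trap} and \ref{wf}, $g_0=\CO(m')$ at every point of $\Lambda_-$. Then (N) yields $u_1=\CO(h^{\re S+1}m')+\CO(h^\infty)$, uniformly in $X$. Hence
\begin{equation*}
m'\lesssim\vert c\vert+\vert s\vert+h^{\re S+1}m'+\CO(h^\infty).
\end{equation*}
So $m'\lesssim m+\CO(h^\infty)$, which proves the first assertion.

If the second one fails, then $m=\CO(h^\infty)$ along a subsequence, to which we restrict. Then $u$ is negligible on the $\gamma_k$, and $\WF(g)$ is disjoint from $\Lambda_-$. After decreasing $r_0$, the argument of (b) applies to $g$ itself. By (a) and \eqref{duhamel}, $u$ is negligible at $0$, hence on all of $K$. Now $\WF(u)$ is closed and, by (P), invariant under the flow. By Lemma \ref{wf}, the past trajectory of any of its points accumulates on $K$. So $\WF(u)$ is empty, and $\Vert u\Vert_{L^2(\CB)}+\vert s\vert=\CO(h^\infty)$. This contradicts \eqref{norm}.
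\end{proof}

We next follow $w$ through its reflection on the wall, using Maslov's WKB construction \cite{Du,MF} in the following form. Let a thin Lagrangian strip in $p^{-1}(E_0)$ be swept out by trajectories $(X,\Xi)(t,y')$, with $t$ in a bounded interval, and let $J=\det\partial X/\partial(t,y')$. A WKB solution given near $t=0$ extends to a microlocal solution of $(P_\kappa-z)w=\CO(h^\infty)$ along the strip. Where $J\neq0$, the extension has the WKB form. Its phase is a primitive of $\Xi\cdot dX$, and its leading amplitude is the initial one multiplied by
\begin{equation}\label{maslov}
\Big\vert\frac{J(0)}{J(t)}\Big\vert^{1/2}\exp\Big(-(S-2)t-i\kappa\int_0^tW\,dt'\Big),
\end{equation}
and by $-i$ for each simple zero of $J$ that has been crossed. The expansions are uniform in $S\in\Omega$ and $\kappa\in[0,1]$.

We apply this to $w$ and to the trajectories of $\Lambda_+$ issued from $(2,y')$, with $y'$ close to one of the $y_k$. Let $\widetilde w$ be the returning branch of the extension over $2<x<3$, multiplied by a cut-off in $y$ which equals $1$ near the three $y_k$.

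\begin{lemma}\sl\label{wall}
We have $\WF(\widetilde w)\cap\Lambda_-\subset K$ and, for $h\in\SH$,
\begin{equation*}
\ell_2(\widetilde w)=h^{1/2}(e^{-i\kappa}-1)e^{i\CA_0/h}\CM(S)+\CO(h^{3/2}).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{V3} the variables separate, and the strips lie in $\{\xi^2+U(x)=0,\ \eta=\eps f'(y/\eps)\}$. Therefore
\begin{equation*}
\widetilde w=e^{i(\CA-x^2/4+\eps^2f(y/\eps))/h}\big(\widetilde a_0+\CO(h)\big).
\end{equation*}
Its wave front set meets $\Lambda_-$ only where $f'(y/\eps)=0$, that is, on the $\gamma_k$.

Along $\gamma_k$ we have $J(t)=\dot x(t)e^{2f''_kt}$, which has one simple zero, at the wall. A point $x\in\,]2,3[$ is visited at two times $t$ and $T-t$, with $\vert\dot x\vert=x$. From \eqref{amp2} and \eqref{maslov},
\begin{equation*}
x\,a_0(x,y_k)\,\widetilde a_0(x,y_k)=-2i\,e^{-2I_k-f''_kT}\,e^{-(S-2)(T+2t_k)}\,e^{-i\kappa\int_{\gamma_k}W\,dt}.
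\end{equation*}
On the other hand,
\begin{equation*}
\ell_2(\widetilde w)=\int\big(-\zeta_2'(x)\,x\,a_0\widetilde a_0+\CO(h)\big)e^{i(\CA+2\eps^2f(y/\eps))/h}\,dx\,dy ,
\end{equation*}
where the $\CO(h)$ holds with all derivatives. We apply the stationary phase method in $y$. The critical points are the $y_k$, with second derivatives $2f''_k=\pm2$. Since $t_k=t_0$ and $\int\zeta_2'\,dx=-1$, we find, modulo $\CO(h^{3/2})$,
\begin{multline*}
\ell_2(\widetilde w)=-2i\sqrt{\pi h}\,e^{i\CA/h}e^{-(S-2)(T+2t_0)}\\
\times\Big(e^{-i\kappa}e^{T-2I_0}e^{2i\eps^2f(0)/h-i\pi/4}+2e^{-T-2I_1}e^{2i\eps^2f(1/2)/h+i\pi/4}\Big).
\end{multline*}
By \eqref{bal} and \eqref{H}, the second term in the bracket equals $-e^{T-2I_0}e^{2i\eps^2f(0)/h-i\pi/4}$. This gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
The lower bound $m\geq h^N$ of Lemma \ref{top} excludes $d=s=0$. It also allows us to absorb the $\CO(h^\infty)$ errors below.

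The function $u-(c+s(1-\zeta_1))w$ is annihilated by $P_\kappa-z$, modulo $\CO(h^\infty)$, in $\{0<x<3,\ \vert y\vert<1/2\}$. It equals $u-cw$ for $x\leq1$ and $u-dw$ for $x\geq3/2$. Starting from Lemma \ref{top}, we apply (P) to it along $\gamma_k$ up to $x=2$. We then apply (P) to $u-dw$, with $w$ extended as above, through the reflection. This gives
\begin{equation*}
u-d\widetilde w=\CO(h^{\re S+1}m)
\end{equation*}
at the points of $K\cap\Lambda_-$ with $2<x<3$. At the other points of $\Lambda_-$ with $2<x<3$, both $u$ and $\widetilde w$ are negligible, by Lemmas \ref{wf} and \ref{wall}. So (N) implies
\begin{equation}\label{l2}
\ell_2(u)=d\,\ell_2(\widetilde w)+\CO(h^{\re S+1}m).
\end{equation}

It remains to see that the flux is conserved. With $\zeta=\zeta_0-\zeta_2\in C_0^\infty(]0,3[)$, Green's formula gives
\begin{equation*}
\ell_0(u)-\ell_2(u)=\frac ih\int\zeta u\,(P-z)(\beta(y)w)\,dX-\frac{is}h\int\zeta\beta(y)\,wv\,dX .
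\end{equation*}
Modulo $\CO(h^\infty)$, the function $(P-z)(\beta w)$ equals $[P,\beta]w$, which is supported in $\vert y\vert\geq1/2$. There $u$ is negligible on $\Lambda_-$, so the first integral is $\CO(h^\infty)$ by (N). The second is $\CO(h^\infty)$ because its phase $2\varphi$ has no critical point in $x>0$. Thus \eqref{l2} holds with $\ell_0(u)$ on the left. Multiplying by $\CN(S)h^{S-1}$, and using Lemma \ref{wall} and \eqref{F}, we obtain
\begin{equation*}
d-s=F(S)\,d+\CO\big(h^{\re S+1/2}\vert d\vert\big)+\CO\big(h^{2\re S}m\big).
\end{equation*}
Since $m\leq\vert d\vert+2\vert s\vert$ and $\re S$ has a positive lower bound on $\Omega$, this is \eqref{scalar}.
\end{proof}

\end{document}
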